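# A short proof of existence and uniqueness of the strongly interacting kink–antikink pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jendrej, Kowalczyk and Lawrie proved that a scalar field on the line with a symmetric double-well potential has, up to translations, exactly one kink–antikink pair with asymptotically vanishing velocities. We give a short, self-contained proof in which two scalar differential inequalities replace their Lyapunov–Schmidt reduction. The proof does not need the symmetry of the potential, and it improves the error bound from $t^{-2+\epsilon}$ to $t^{-2}\log t$.

## 1. Introduction

### The theorem

Consider the equation
$$\phi_{tt}-\phi_{xx}+U'(\phi)=0,\qquad (t,x)\in\mathbb R^2. \tag{1}$$
The potential $U\ge0$ is smooth, vanishes at two points $\phi_-<\phi_+$, is positive between them, and satisfies $U''(\phi_\pm)>0$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$.

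A *solution* has $(\phi-\phi_+,\phi_t)$ continuous in time with values in $H^1\times L^2$. The Cauchy problem is locally well posed in this class, and it conserves energy and momentum:
$$E=\tfrac12\|\phi_t\|^2+E_p(\phi),\qquad E_p(\phi)=\int\Big(\tfrac12\phi_x^2+U(\phi)\Big)dx,\qquad P=-\langle\phi_t,\phi_x\rangle .$$
The energy bounds $\|\phi_t\|$ and $\|\phi_x\|$, hence also $\|\phi-\phi_+\|$ on bounded time intervals. So all solutions are global.

The kink $H$ solves $H'=\sqrt{2U(H)}$ with $H(0)=(\phi_-+\phi_+)/2$. For $q\in\mathbb R^2$ put
$$W_q(x)=H(q_1-x)+H(x-q_2)-\phi_- .$$
A solution is a *strongly interacting kink–antikink pair*, or simply a *pair*, if there is a function $y(t)\in\mathbb R^2$ such that, as $t\to\infty$,
$$y_2(t)-y_1(t)\to\infty,\qquad \|\phi(t)-W_{y(t)}\|_{H^1}+\|\phi_t(t)\|\to0 .$$
Define
$$m=\sqrt{U''(\phi_-)},\qquad M=\|H'\|^2=E_p(H),\qquad k=\lim_{x\to-\infty}e^{-mx}(H(x)-\phi_-),$$
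$$A=k\sqrt{2m/M},\qquad \ell(t)=m^{-1}\log(Amt),\qquad w(t)=W_{(-\ell(t),\,\ell(t))}.$$

**Theorem.** *There is a pair $\phi^*$ such that, for all large $t$,*
$$\|\phi^*(t)-w(t)\|_{H^1}+\|\phi^*_t(t)-w_t(t)\|\le C\,t^{-2}\log t. \tag{2}$$
*Every pair equals $\phi^*(t-t_0,x-x_0)$ for some $t_0,x_0\in\mathbb R$.*

### Previous results

For even $U$, Jendrej, Kowalczyk and Lawrie [1, Theorem 1] proved this with $t^{-2+\epsilon}$ on the right of (2), for every $\epsilon>0$. In their statement $\ell$ is replaced by some $C^1$ function $x(t)$ with $|x-\ell|\le t^{-2+\epsilon}$ and $|x'-\ell'|\le t^{-3+\epsilon}$. Our theorem gives theirs with $x=\ell$.

To compare notation, note that for even $U$ we have $W_q=\phi_+-H(\cdot-q_1)+H(\cdot-q_2)$ and $M=2\int_0^{\phi_+}\sqrt{2U}$. Also $k=\phi_+\kappa$, where
$$\kappa=\exp\int_0^{\phi_+}\Big(\frac{m}{\sqrt{2U(s)}}-\frac1{\phi_+-s}\Big)ds .$$
Thus $A$ is the constant of [1]. The arXiv statement of [1] has $\log(At)$ in place of $\log(Amt)$. Its proof is written for $m=1$, and the factor $m$ appears when the rescaling of time is undone. For example, $U=m^2(1+\cos\phi)$ has $A=2$, and the explicit pair $\pi-4\arctan(mt/\cosh mx)$ has its kinks at $\pm m^{-1}\log(2mt)+o(1)$.

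The proof in [1] first obtains rough asymptotics for every pair, with remainder $O(t^{-1}(\log t)^{-1/2})$. It then performs a Lyapunov–Schmidt reduction in three stages:

1. It solves a projected wave equation in weighted spaces, for every admissible choice of trajectories.
2. It proves Lipschitz dependence of that solution on the trajectories.
3. It solves a nonlocal bifurcation equation by a second fixed point argument.

Jendrej and Lawrie later treated clusters of any number of kinks, again for even $U$. They obtained asymptotics and existence in [2], and a classification in [3], which also uses Lyapunov–Schmidt reduction. For two-bubble wave maps they proved uniqueness by modulating around an exact solution [4]. That method requires a separate refined construction with extra regularity. I know of no earlier proof of the uniqueness theorem of [1] that avoids the reduction.

### What is new

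The proof below omits all three stages. It rests on two observations.

* **Precise asymptotics follow from the energy of the reduced two-body problem.** This scalar $D$ controls the square of the remainder. As a function of the distance $z$ between the kinks, it satisfies $|dD/dz|\le\frac12|D|+Cze^{-2z}$ when $m=1$. Integration gives (2) for every pair, after a translation (Section 4).
* **Uniqueness follows from a monotonicity formula.** Two pairs have the same energy and momentum. This gives first-order equations for the two zero modes of their difference. We deduce that $t^3J$ is nondecreasing for a positive definite quadratic form $J$ in the difference, while (2) gives $t^3J\to0$ (Section 6).

The bound $t^{-2}\log t$ and the extension to non-symmetric wells, such as those of the $\phi^6$ model, need no extra work.

The remaining ingredients are known ideas, and we prove what we need of them. The static estimates, the localized momentum $p$ and the functional $I$ are versions of those in [1]. Corrections of this kind come from [5] and [8]. Existence by compactness follows Merle [7] and Martel [6]; it is suggested in [1] and used in [2]. Energy estimates for the difference of two solutions appear in [6, 8], and the equality of their energies is exploited in [4]. No result of these papers is assumed.

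### Conventions

Replacing $\phi$ by $\phi(t/m,x/m)-\phi_-$ and $U$ by $m^{-2}U(\cdot+\phi_-)$ leaves $A$ unchanged. We may therefore assume
$$\phi_-=0,\qquad m=1,\qquad MA^2=2k^2 .$$
A cutoff width $R\ge1$ appears below. Constants are independent of $R$ unless they carry a subscript $R$ or $R$ has been fixed. The meaning of "large $t$" may depend on $R$ and on the solutions considered.

## 2. Static estimates

Since $1/\sqrt{2U(s)}=1/s+O(1)$ as $s\downarrow0$, each of $H,H',H''$ equals $ke^x+O(e^{2x})$ as $x\to-\infty$. Similarly, $\phi_+-H$ and its derivatives decay exponentially at $+\infty$. In particular,
$$|H'|+|H''|\lesssim H\lesssim\min(1,e^x).$$

For $q\in\mathbb R^2$ with $z=q_2-q_1$ large, set
$$\bar q=\tfrac12(q_1+q_2),\qquad \rho=e^{-z/2},\qquad \sigma=\sqrt z\,\rho^2,$$
$$K_1=H(q_1-x),\qquad K_2=H(x-q_2),\qquad W=W_q=K_1+K_2,$$
$$Y_j=\partial_{q_j}W=-\partial_xK_j,\qquad L=-\partial_x^2+U''(W),$$
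$$\Phi=-W_{xx}+U'(W)=U'(K_1+K_2)-U'(K_1)-U'(K_2).$$
With $d(x)=\operatorname{dist}(x,[q_1,q_2])$, we have
$$|Y_j|+|\partial_xY_j|\lesssim K_j,\qquad K_1K_2\lesssim\rho^2e^{-d}. \tag{3}$$
For $\|g\|_{H^1}\le1$, Taylor's formula gives
$$E_p(W+g)=E_p(W)+\langle\Phi,g\rangle+\tfrac12\langle Lg,g\rangle+O(\|g\|_{H^1}^3). \tag{4}$$

**Lemma 1.** *For large $z$, for $j=1,2$ and for all $v\in H^1$,*
$$\|\Phi\|+\|LY_j\|\lesssim\sigma,\qquad |\langle Y_1,Y_2\rangle|+|\langle Y_1,\partial_xY_2\rangle|\lesssim z\rho^2, \tag{5}$$
$$\langle\Phi,Y_j\rangle=(-1)^jMA^2\rho^2+O(\sigma^2),\qquad E_p(W)=2M-MA^2\rho^2+O(\sigma^2), \tag{6}$$
$$\langle Lv,v\rangle\ge c\|v\|_{H^1}^2-C\big(\langle v,Y_1\rangle^2+\langle v,Y_2\rangle^2\big),\qquad c>0. \tag{7}$$

*Proof.* Both $\Phi$ and $LY_j=(U''(W)-U''(K_j))Y_j$ are $O(K_1K_2)$. So (5) follows from (3).

For (6), write
$$\Phi=\int_0^{K_1}\big(U''(s+K_2)-U''(s)\big)\,ds=K_1\big(U''(K_2)-1\big)+O(K_1^2K_2).$$
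Since $|K_1-ke^{q_1-x}|\lesssim e^{q_1-x}\min(1,e^{q_1-x})$, it follows that
$$\Phi Y_2=ke^{q_1-x}\big(U''(K_2)-1\big)Y_2+O(\rho^4e^{-d}).$$
The error integrates to $O(\sigma^2)$. Because $U''(H)H'=H'''$, the main term integrates to
$$-k\rho^2\int e^{-x}(H'''-H')\,dx=-k\rho^2\Big[e^{-x}(H''+H')\Big]_{-\infty}^{\infty}=2k^2\rho^2 .$$
Now $\langle\Phi,Y_j\rangle=\partial_{q_j}E_p(W)$, and $E_p(W)$ depends only on $z$. This gives the formula for $j=1$. Moreover, $E_p(W)-2M=O(\int K_1K_2)\to0$ as $z\to\infty$. Integration in $z$ completes the proof of (6).

The operator $L_0=-\partial_x^2+U''(H)$ has strictly positive essential spectrum and annihilates the positive function $H'\in L^2$. So $0$ is its lowest eigenvalue, and it is simple and isolated. Thus
$$\langle L_0v,v\rangle\ge c\|v\|^2-C\langle v,H'\rangle^2.$$
Choose smooth $\theta_1,\theta_2$ with $\theta_1^2+\theta_2^2=1$ and $|\theta_j'|\lesssim1/z$, such that $\theta_1=1$ for $x\le\bar q-z/4$ and $\theta_2=1$ for $x\ge\bar q+z/4$. Then
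$$\langle Lv,v\rangle=\sum_j\Big(\langle L(\theta_jv),\theta_jv\rangle-\|\theta_j'v\|^2\Big).$$
As $z\to\infty$, we have $\|(1-\theta_j)Y_j\|\to0$, and $U''(W)-U''(K_j)\to0$ uniformly on the support of $\theta_j$. This proves (7) with $\|v\|^2$ in place of $\|v\|_{H^1}^2$. To finish, add a small multiple of the inequality $\langle Lv,v\rangle\ge\|v_x\|^2-C\|v\|^2$. ∎

Let $\mathcal T_\delta$ be the open set of $\phi\in\phi_++H^1$ for which some $y\in\mathbb R^2$ satisfies
$$\|\phi-W_y\|_{H^1}+e^{-(y_2-y_1)/2}<\delta .$$

**Lemma 2.** *For small $\delta$, one can assign to each $\phi\in\mathcal T_\delta$ a point $q\in\mathbb R^2$ such that $g=\phi-W_q$ satisfies*
$$\langle g,Y_1\rangle=\langle g,Y_2\rangle=0,\qquad \|g\|_{H^1}+\rho\lesssim\delta .$$
*If $\phi=W_y$ then $q=y$. Along a solution of (1) in $\mathcal T_\delta$, the function $q(t)$ is $C^1$.*

*Proof.* Take $y$ as in the definition, and put $F_j(q)=\langle\phi-W_q,Y_j\rangle$. Then $|F(y)|\lesssim\delta$. By (5),
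$$\partial_qF=-M\,\mathrm{Id}+O(\delta+|q-y|)\qquad\text{for }|q-y|\le1.$$
So $q\mapsto q+F(q)/M$ is a contraction of a ball of small fixed radius about $y$. Hence $F$ has exactly one zero $q$ in that ball, and $|q-y|\lesssim\delta$.

If $\tilde y$ is another admissible choice, then $\|W_y-W_{\tilde y}\|_{L^\infty}\lesssim\delta$. As $W_y$ is close to $H(0)$ precisely near $y_1$ and $y_2$, this forces $|y-\tilde y|=o(1)$ as $\delta\to0$. So $q$ does not depend on the choice of $y$. Along a solution, $F$ is $C^1$ in $(t,q)$, and the implicit function theorem applies. ∎

Finally, fix a smooth nondecreasing $\chi_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Put
$$\chi=\chi_0\Big(\frac{x-\bar q}{R}\Big),\qquad \zeta=Y_2+\chi W_x=(1-\chi)Y_2-\chi Y_1 .$$
The bound $H\lesssim\min(1,e^x)$ gives
$$W\lesssim\min\big(1,\rho e^{|x-\bar q|}\big),\qquad |\zeta|\lesssim\chi K_1+(1-\chi)K_2\lesssim_R\rho e^{-|x-\bar q|}. \tag{8}$$

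## 3. Energy and momentum near two kinks

For a solution in $\mathcal T_\delta$, write $\phi=W_{q(t)}+g$ as in Lemma 2, so that
$$\phi_t=q_1'Y_1+q_2'Y_2+g_t. \tag{9}$$
Define
$$\eta^2=\|g\|_{H^1}^2+\|g_t\|^2,\qquad p=\frac1M\langle\phi_t,\,Y_2-\chi g_x\rangle,\qquad D=A^2\rho^2-p^2 .$$
Here $p$ approximates the velocity of the right-hand kink, and $-MD$ is the energy of the reduced two-body problem.

**Lemma 3.** *Let $\delta$ be small, independently of $R$. While a solution with $E\le2M$ and $P=0$ lies in $\mathcal T_\delta$, it satisfies*
$$\eta+\|\phi_t\|+|q'|+|p|\lesssim\rho,\qquad |\rho'|\lesssim\rho^2, \tag{10}$$
$$q_j'=(-1)^jp+O(\rho\eta+z\rho^3), \tag{11}$$
$$\eta^2\lesssim|D|+\sigma^2, \tag{12}$$
$$|p'+A^2\rho^2|\le C\eta^2/R+C_R\sigma^2. \tag{13}$$

*Proof.* By (4)–(7) and Young's inequality, the condition $E\le2M$ implies
$$\tfrac12\|\phi_t\|^2+c\|g\|_{H^1}^2\le MA^2\rho^2+C\sigma^2. \tag{14}$$
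Differentiating the orthogonality conditions gives $\langle g_t,Y_j\rangle=q_j'\langle g,\partial_xY_j\rangle$. By (9) and (5),
$$\langle\phi_t,Y_j\rangle=Mq_j'+O\big(|q'|(\|g\|+z\rho^2)\big). \tag{15}$$
Hence $|q'|\lesssim\|\phi_t\|$, and (10) follows from (14) and (9).

By definition, $\langle\phi_t,Y_2\rangle=Mp+O(\rho\eta)$. Also $0=P=\langle\phi_t,Y_1+Y_2\rangle+O(\rho\eta)$. So (15) gives (11). Taking the squared norm of (9) now yields
$$\|\phi_t\|^2=2Mp^2+\|g_t\|^2+O(\rho^2\eta+\sigma^2).$$
Inserting this in (14) gives $c\eta^2\le MD+C(\sigma\eta+\sigma^2)$, which proves (12).

For (13), put
$$Q=U'(W+g)-U'(W)-U''(W)g,\qquad G=U(W+g)-U(W)-U'(W)g,$$
$$\xi=q_1'\chi\,\partial_xY_1-q_2'(1-\chi)\,\partial_xY_2 .$$
Both $Q$ and $G$ are $O(g^2)$. From (1), the chain rule and (9),
$$\begin{aligned}
\phi_{tt}&=-\Phi-Lg-Q,\\
(Lg+Q)g_x&=\partial_x\big(G-\tfrac12g_x^2\big)-W_xQ,\\
\partial_t(Y_2-\chi g_x)&=\xi-\chi\phi_{tx}+\bar q'\chi_xg_x .
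\end{aligned}$$
Integration by parts therefore gives
$$\begin{aligned}
Mp'={}&-\langle\Phi,Y_2\rangle-\langle g,LY_2\rangle+\langle\Phi,\chi g_x\rangle-\langle Q,\zeta\rangle+\langle\phi_t,\xi\rangle\\
&+\int\chi_x\Big(\tfrac12\phi_t^2+\tfrac12g_x^2-G+\bar q'\phi_tg_x\Big)dx .
\end{aligned} \tag{16}$$
To justify (16) in the energy space, mollify $\phi$ in $x$ and keep $q(t)$ unchanged. The mollified function solves (1) up to an error that tends to zero in $L^2$, locally uniformly in $t$. The computation does not use orthogonality, and each term on the right is continuous in $(g,\phi_t)\in H^1\times L^2$. So the identity passes to the limit.

The first term in (16) is $-MA^2\rho^2+O(\sigma^2)$ by (6). The next two are $O(\sigma\eta)$ by (5). The fourth is $O_R(\rho\eta^2)=O_R(\sigma\eta)$ by (8) and (10).

For the last two terms, (3) and (8)–(10) give
$$|\phi_t|\le|g_t|+C\rho\min\big(1,\rho e^{|x-\bar q|}\big),\qquad |\xi|\lesssim_R\rho^2e^{-|x-\bar q|}.$$
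Thus $\langle\phi_t,\xi\rangle=O_R(\rho^2\eta+z\rho^4)$. Since $\chi_x=O(1/R)$ is supported in $|x-\bar q|\le R$, the integral is $O(\eta^2/R)+O_R(\rho^4)$. Young's inequality now gives (13). ∎

By (10) and (13), for each sufficiently large $R$,
$$p'\le-\tfrac12A^2\rho^2\qquad\text{whenever $\rho$ is small enough, depending on $R$.} \tag{17}$$

## 4. Asymptotics of every pair

**Proposition 4.** *Every pair satisfies (2) after a translation in time and space.*

*Proof.* Let $t\to\infty$ in the conservation laws and use (4)–(6). This gives $E=2M$ and $P=0$. A pair eventually stays in each $\mathcal T_\delta$, so Lemma 3 applies for large $t$, and $\rho\to0$.

*Step 1: the kinks separate monotonically.* By (17) and $|\rho'|\lesssim\rho^2$, there is $c>0$, independent of $R$, such that $p-c\rho$ is nonincreasing for large $t$. This function tends to zero, so $p\ge c\rho$. By (11), for large $t$,
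$$z'=2p+O(\rho^2)\ge c\rho. \tag{18}$$

*Step 2: the reduced energy.* By (11), $\rho'=-\rho p+O(\sigma\eta+\sigma^2)$. Therefore
$$D'=-2p\,(p'+A^2\rho^2)+O\big(\rho(\sigma\eta+\sigma^2)\big).$$
Using (13), Young's inequality and then (12), we obtain
$$|D'|\le\rho\,\big(C|D|/R+C_R\sigma^2\big).$$
By (18) we may use $z$ as the independent variable. Fix $R$ so large that
$$\Big|\frac{dD}{dz}\Big|\le\frac12|D|+Cze^{-2z}.$$
Then $\frac{d}{dz}\big(e^{z/2}|D|\big)\ge-Cze^{-3z/2}$ almost everywhere. By (10), $e^{z/2}|D|\lesssim\rho\to0$. Integrating from $z$ to infinity gives $|D|\lesssim ze^{-2z}=\sigma^2$.

Since $p>0$, this means $p=A\rho+O(z\rho^3)$. By (12) and (11),
$$\eta\lesssim\sigma,\qquad q_j'=(-1)^jA\rho+O(z\rho^3). \tag{19}$$

*Step 3: integration.* By (19),
$$(1/\rho)'=A+O(z\rho^2),\qquad \bar q'=O(z\rho^3).$$
Hence $1/\rho\sim At$, and the two errors are $O(t^{-2}\log t)$ and $O(t^{-3}\log t)$. Both are integrable, so there are $t_0,x_0$ with
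$$1/\rho=A(t-t_0)+O(t^{-1}\log t),\qquad \bar q=x_0+O(t^{-2}\log t).$$
Translate so that $t_0=x_0=0$. Then
$$q_j=(-1)^j\log(At)+O(t^{-2}\log t),\qquad q_j'=\frac{(-1)^j}{t}+O(t^{-3}\log t),\qquad \eta\lesssim t^{-2}\sqrt{\log t}.$$
Together with $\phi=W_q+g$ and (9), these bounds give (2). ∎

## 5. Existence

**Proposition 5.** *A pair exists.*

*Proof.* Fix $R$, and then $\delta$, so that Lemma 3 and (17) hold throughout $\mathcal T_\delta$. By (10), we can fix $\rho_0>0$ so that, for the solutions of Lemma 3, $\rho\le\rho_0$ implies $\|g\|_{H^1}+\rho<\delta/2$.

Let $\phi^n$ be the solution with data $(W_{(-n,n)},0)$ at $t=0$. For large $n$ it has $E<2M$ by (6). It also has $P=0$, $p(0)=0$ and $\rho(0)=e^{-n}$. Let $(-T_n,0]$ be the maximal interval on which $\phi^n\in\mathcal T_\delta$ and $\rho<\rho_0$. On this interval, (10) and (17) give, uniformly in $n$,
$$\|\phi^n-W_q\|_{H^1}+\|\phi^n_t\|+|q'|\lesssim\rho\le\rho_0,\qquad \int\rho^2\,dt\lesssim\sup|p|\lesssim1. \tag{20}$$

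Suppose $T_n=\infty$. Then $\rho$ is Lipschitz and square integrable on a half-line, so $\rho\to0$ as $t\to-\infty$. Hence $p\to0$ as well. This is impossible, because $p$ is strictly decreasing and $p(0)=0$.

So $T_n<\infty$. By the choice of $\rho_0$, the state $\phi^n(-T_n)$ still lies in $\mathcal T_\delta$, and maximality gives $\rho(-T_n)=\rho_0$. Since $|(1/\rho)'|\lesssim1$, we get $T_n\gtrsim e^n-1/\rho_0\to\infty$.

Translate $\phi^n$ so that the interval becomes $[0,T_n]$ and $\bar q(0)=0$. The parameters $q^n(0)$ are then independent of $n$. By (20), the $q^n$ are uniformly Lipschitz. The $\phi^n$ are uniformly bounded and uniformly $\frac12$-Hölder in $(t,x)$; for the time variable, use $\|f\|_{L^\infty}^2\lesssim\|f\|\,\|f_x\|$. Along a subsequence, $q^n\to q$ and $\phi^n\to\phi$ locally uniformly for $t\ge0$, and the data at $t=0$ converge weakly in the energy space.

We may pass to the limit in d'Alembert's formula with source $-U'(\phi^n)$. The limiting source lies in $L^\infty_{\rm loc}([0,\infty);L^2)$, so $\phi$ is a solution of (1) in the energy space. By weak lower semicontinuity and Fatou's lemma, $\phi$ and $q$ satisfy
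$$\|\phi-W_q\|_{H^1}+\|\phi_t\|\lesssim\rho,\qquad \int_0^\infty\rho^2\,dt<\infty .$$
As $\rho$ is Lipschitz, it tends to zero. So $\phi$ is a pair. ∎

## 6. Uniqueness

**Proposition 6.** *Two pairs $\phi$ and $\psi$ that both satisfy (2) are equal.*

*Proof.* We use the notation of Section 2 with the explicit parameters $q(t)=(-\log(At),\log(At))$. Thus
$$W=w(t),\qquad \bar q=0,\qquad A\rho=1/t,\qquad W_t=(Y_2-Y_1)/t,\qquad W_x=-Y_1-Y_2 .$$
Put $\varepsilon=t^{-2}\log t$, so that $\sigma+z\rho^2\lesssim\varepsilon$. The symbol $o(\cdot)$ refers to $t\to\infty$ with $R$ fixed. Define
$$u=\psi-\phi,\qquad a_j=\langle u,Y_j\rangle/M,\qquad v=u-a_1Y_1-a_2Y_2,$$
$$B=t^{-1/2}|a|^2,\qquad N^2=\|u_t\|^2+\|v\|_{H^1}^2+B,$$
where $|a|$ is the Euclidean norm. By (2), $N\lesssim\varepsilon$. From (5) and $\langle Y_j,\partial_xY_j\rangle=0$ we obtain
$$\begin{gathered}
|a|+\|u\|_{H^1}\lesssim t^{1/4}N,\qquad |\langle v,Y_j\rangle|+\|L(u-v)\|\lesssim\varepsilon|a|,\\
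|\langle u,\partial_xY_j\rangle|+\|Lu\|_{H^{-1}}\lesssim N .
\end{gathered} \tag{21}$$

*Step 1: the conservation laws control $a$.* Since $\partial_tY_j=-(-1)^jt^{-1}\partial_xY_j$, (21) gives
$$Ma_j'=\langle u_t,Y_j\rangle+O(N/t). \tag{22}$$
The two pairs have equal momenta. By (2) and (21),
$$\begin{aligned}
0=\langle u_t,\psi_x\rangle+\langle\phi_t,u_x\rangle
&=\langle u_t,W_x\rangle-\langle W_{tx},u\rangle+O(\varepsilon t^{1/4}N)\\
&=-\langle u_t,Y_1+Y_2\rangle+O(N/t).
\end{aligned}$$
They also have equal energies. For $0\le s\le1$ put $h_s=\phi+su-W$, so that $\|h_s\|_{H^1}\lesssim\varepsilon$. Then
$$0=E(\psi)-E(\phi)=\tfrac12\langle\phi_t+\psi_t,u_t\rangle+\int_0^1\big\langle\Phi+Lh_s+O(h_s^2),\,u\big\rangle\,ds .$$
By (21), both $\langle Lh_s,u\rangle=\langle h_s,Lu\rangle$ and the quadratic term are $O(\varepsilon N)$. By (5) and (6),
$$\langle\Phi,u\rangle=Mt^{-2}(a_2-a_1)+O(\varepsilon N).$$
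Using (2) in the kinetic term, we conclude that
$$0=t^{-1}\langle u_t,Y_2-Y_1\rangle+Mt^{-2}(a_2-a_1)+O(\varepsilon N).$$
Combined with (22), the two conservation laws give
$$(a_1+a_2)'=O\Big(\frac Nt\Big),\qquad (a_2-a_1)'=-\frac{a_2-a_1}{t}+O\Big(\frac{N\log t}{t}\Big).$$
Hence $t|a'|\le|a|+CN\log t$. Since $|a|\le t^{1/4}N$, it follows that
$$tB'\ge-\tfrac52B-Ct^{-1/2}|a|N\log t\ge-\tfrac52B-o(N^2). \tag{23}$$

*Step 2: an energy estimate.* Put $V=U''(W)$. By (1) and (2),
$$u_{tt}-u_{xx}+Vu=f,\qquad |f|\lesssim\varepsilon|u| .$$
Let $b=(2\chi-1)/t$. This velocity field follows both kinks: $W_t+bW_x=2\zeta/t$. So (8) gives $|V_t+bV_x|\lesssim_Rt^{-2}$. Define
$$I=\int\Big(\tfrac12\big(u_t^2+u_x^2+Vu^2\big)+bu_tu_x\Big)dx .$$
Integration by parts, justified by mollification as before, gives
$$\begin{aligned}
I'={}&\int\Big(f(u_t+bu_x)+b_tu_tu_x+\tfrac12(V_t+bV_x)u^2\Big)dx\\
&-\frac12\int b_x\big(u_t^2+u_x^2-Vu^2\big)dx .
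\end{aligned}$$
By (21), the first integral is $O_R(\varepsilon t^{1/2}N^2)=o(N^2/t)$. In the second, $b_x=O(1/(Rt))$ is supported in $[-R,R]$. By (3) and (8), for large $t$,
$$\|u\|_{H^1(-R,R)}\le\|v\|_{H^1}+C_R|a|/t\le2N .$$
Therefore
$$t|I'|\le\big(C/R+o(1)\big)N^2. \tag{24}$$

*Step 3: monotonicity.* We have $\langle Lu,u\rangle-\langle Lv,v\rangle=\langle L(u-v),u+v\rangle$. So (21) and (7) give
$$I=\tfrac12\|u_t\|^2+\tfrac12\langle Lv,v\rangle+o(N^2)\ge c\big(\|u_t\|^2+\|v\|_{H^1}^2\big)-o(N^2).$$
Set $J=I+B$. For large $t$, it follows that $cN^2\le J\le CN^2$ and $B\le(1+o(1))J$. Add (23) and (24), and fix $R$ large. For all large $t$,
$$tJ'\ge-\Big(\frac52+\frac CR+o(1)\Big)J\ge-3J .$$
Thus $t^3J$ is eventually nonnegative and nondecreasing. On the other hand,
$$t^3J\lesssim t^3\varepsilon^2=t^{-1}\log^2t\to0 .$$
So $J=0$, and hence $u=0$, for all large $t$. Uniqueness for the Cauchy problem gives $\phi=\psi$. ∎

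**Proof of the Theorem.** Proposition 5 provides a pair. By Proposition 4, a translate $\phi^*$ of it satisfies (2). Any other pair also has a translate satisfying (2), and by Proposition 6 that translate is $\phi^*$. ∎
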